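# One Brownian motion suffices: ergodicity and exponential relaxation of global thermostats

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nosé–Hoover–Langevin thermostat and the stochastic velocity rescaling thermostat act on a mechanical system only by multiplying all momenta by a common factor, driven by one scalar Brownian motion. We prove that, with periodic boundary conditions, both are ergodic if and only if the potential has no continuous translation symmetry. We prove exponential convergence to the Gibbs measure for the periodic Lennard-Jones fluid at zero total momentum, with any number of particles and with or without electrostatics, and for generic confining potentials. The rate is at least $c/(\gamma+\gamma^{-1})$ for every coupling strength $\gamma$. No chaotic property of the Hamiltonian flow is assumed.

## 1. Introduction

### 1.1 The problem and previous results

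We use mass-weighted coordinates and units in which $k_BT=1$. The configuration space $O$ is a connected open subset of $\mathbb R^n$ or of a flat $n$-torus. Throughout, $U\in C^\infty(O)$, the sets $\{U\le c\}$ are compact, and $e^{-U}$ is integrable. Put $M=O\times\mathbb R^n$ and $H=|p|^2/2+U(q)$.

The deterministic Nosé–Hoover thermostat preserves the Gibbs measure but need not be ergodic [4, 13]. Herzog [9] proved exponential convergence, for potentials including Lennard-Jones interactions, after adding friction and an independent Brownian force to every momentum coordinate. Leimkuhler, Sachs and Stoltz [15] and Delande [5] determined how the rate of that model depends on its parameters, for regular potentials.

Such noise makes the system ergodic even without the thermostat. It also disturbs the motion, which is what a global thermostat is meant to avoid. Two standard methods therefore use a single scalar Brownian motion $W$.

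The **Nosé–Hoover–Langevin** thermostat [14, 18] puts noise only on the thermostat variable:
$$
dq=p\,dt,\qquad dp=-\nabla U\,dt-\xi p\,dt,\qquad
d\xi=\frac{|p|^2-n}{Q}\,dt-\gamma\xi\,dt+\sqrt{2\gamma/Q}\,dW. \tag{NHL}
$$
Its state space is $\mathcal X=M\times\mathbb R$, and we set $E=H+Q\xi^2/2$.

**Stochastic velocity rescaling**, due to Bussi, Donadio and Parrinello [2], is one of the most widely used thermostats in molecular simulation. In continuous time [3, Eq. (7)] it reads
$$
dq=p\,dt,\qquad dp=-\nabla U\,dt+\gamma\Big(\frac{n-1}{|p|^2}-1\Big)p\,dt+\sqrt{2\gamma}\,\frac{p}{|p|}\,dW. \tag{SVR}
$$
Here $n\ge2$, $\mathcal X=O\times(\mathbb R^n\setminus\{0\})$ and $E=H$.

The constants $\gamma$ and $Q$ are positive. Both processes preserve the probability measure $\mu\propto e^{-E}dx$, and we write $P_t$ for the semigroup of either.

The best previous result I know is that of Leimkuhler, Noorizadeh and Theil [14], who proved ergodicity of (NHL) for harmonic potentials under a non-resonance assumption. For neither process do I know an ergodicity theorem for a general class of anharmonic many-body potentials, or a proof of exponential convergence. Recent mixing results for singular particle systems with degenerate noise [16] force one particle directly, which is a different mechanism.

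The difficulty is that the noise does not change the direction of $p$. Rest points and symmetric configurations can give invariant submanifolds, on which Hörmander's condition fails. Convergence from every initial state is therefore false in general.

### 1.2 Results

Call the thermostat **ergodic** if $\|P_t(x,\cdot)-\mu\|_{TV}\to0$ for $\mu$-almost every $x$. Every absolutely continuous initial law then converges to $\mu$, and time averages converge to Gibbs averages. Call $U$ **periodic** if $O$ is the complement, in a torus, of a closed set $\Sigma$ of zero $(n-1)$-dimensional Hausdorff measure.

All results below hold for both (NHL) and (SVR).

**Theorem 1 (ergodicity).**

(a) Let $U$ be periodic. The thermostat is ergodic if and only if there is no vector $v\ne0$ with $v\cdot\nabla U\equiv0$.

(b) Let $U$ be real analytic, with at least one local minimum at which $\nabla^2U$ has $n$ distinct positive eigenvalues. Then the thermostat is ergodic.

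Consider $N\ge2$ particles of arbitrary masses in a box $\mathbb R^d/\Lambda$, with $d\in\{2,3\}$ and a translation-invariant interaction. As in simulations, set the total momentum to zero. The configuration space is then $(\mathbb R^d/\Lambda)^N$ modulo common translations, a flat torus of dimension $n=d(N-1)$ in the mass metric. No nonzero direction in this torus preserves the collision set. So part (a) gives ergodicity for **every smooth interaction that blows up exactly at collisions**, whether pair or many-body, and whether short or long range.

The **Lennard-Jones fluid** is the case
$$
U=\sum_{i<j}\Big[w_{ij}(x_i-x_j)+\sum_{k\in\Lambda}\phi_{ij}(|x_i-x_j+k|)\Big],\qquad
\phi_{ij}(r)=\frac{\alpha_{ij}}{r^{12}}-\frac{\beta_{ij}}{r^{6}}+\kappa_{ij}\frac{\operatorname{erfc}(r/r_0)}{r}. \tag{1}
$$
Here $\alpha_{ij},r_0>0$, the numbers $\beta_{ij},\kappa_{ij}$ are real, and the $w_{ij}$ are real periodic functions with entire extensions to $\mathbb C^d$. The terms $\kappa_{ij}$ and $w_{ij}$ accommodate the Ewald sum of Coulomb interactions.

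Following [10], call $U$ **admissible** if $|\nabla U|\to\infty$ and $|\nabla^2U|/|\nabla U|^2\to0$ as $U\to\infty$. This is weaker than the growth condition in [9].

**Theorem 2 (exponential convergence).** Assume one of the following.

(a) $U$ is admissible, and at every critical point $\nabla^2U$ has $n$ distinct nonzero eigenvalues.

(b) $O$ is a whole torus, and no level set of $U$ contains a complete straight line.

(c) $U$ is the Lennard-Jones fluid (1).

Then there is $c>0$, independent of $\gamma$, such that for all $\gamma>0$, $t\ge0$ and $f\in L^2(\mu)$,
$$
\|P_tf-\mu(f)\|_{L^2(\mu)}\le \exp\Big(\frac\pi2-\frac{c\,t}{\gamma+\gamma^{-1}}\Big)\,\|f-\mu(f)\|_{L^2(\mu)}. \tag{2}
$$
Moreover, for each $\gamma$ there are $\eta>0$ and $C\in L^2(\mu)$ such that
$$
\|P_t(x,\cdot)-\mu\|_{TV}\le C(x)e^{-\eta t}. \tag{3}
$$

The eigenvalue condition in (a) is generic. For example, it holds for identical Lennard-Jones particles in a generic trap (Section 6). Part (a) also covers convex quartic Fermi–Pasta–Ulam chains with fixed ends, since a Jacobi matrix has simple spectrum. For quadratic $U$ the condition is necessary: if two frequencies coincide, the sign of an angular momentum is conserved.

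Ergodicity alone does not imply (2).

**Proposition 3.** Let $U$ be periodic and $n\ge2$. If $U$ is constant on the $\delta$-neighbourhood of a complete line for some $\delta>0$, then $P_t$ has norm one on the mean-zero subspace of $L^2(\mu)$ for every $t$.

This applies to finitely many particles with finite-range interactions in a large enough box.

The constant $c$ comes from a compactness argument, and we obtain no bound on its dependence on $N$. We do not treat time discretization.

### 1.3 Method

If there is no spectral gap, approximate eigenfunctions produce a limit measure that transforms like Lebesgue measure under both the Hamiltonian flow and momentum rescaling. The main new step is to show that such a measure must be a multiple of Lebesgue measure. In particular it cannot charge the degenerate submanifolds, because rescaling expands their volume at the wrong rate.

Several tools are borrowed. Arguing by contradiction with limit measures is familiar from damped waves [12] and kinetic equations [8]. The multiplier in Section 3.4 is adapted from [9, 10]. Lemma 7 is a standard submersion argument (compare [1]), and the passage from (2) to (3) is a variant of [11]. Section 5 uses Koenigs' classical linearization.

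## 2. A criterion

On $M$ define
$$
X_0=p\cdot\nabla_q,\qquad X_1=-\nabla U\cdot\nabla_p,\qquad X=X_0+X_1,\qquad Y=p\cdot\nabla_p .
$$
Let $\varphi_t$ be the flow of $X$, which is complete. We have
$$
[Y,X]=X_0-X_1,\qquad [Y,[Y,X]]=X. \tag{4}
$$

We regard a positive Radon measure $m$ as a generalized function. Thus a smooth vector field $V$ **kills** $m$, written $Vm=0$, if $\int\operatorname{div}(gV)\,dm=0$ for all $g\in C_c^\infty$. A diffeomorphism $\psi$ **fixes** $m$ if $m(\psi S)=\int_S|\det d\psi|\,dm$ for all Borel sets $S$. Lebesgue measure is killed by every field and fixed by every diffeomorphism. We use three elementary facts.

**(F1)** The fields killing $m$ are closed under sums, brackets and multiplication by smooth functions. Near a point where they span the tangent space, $m$ is a constant multiple of Lebesgue measure.

**(F2)** $Vm=0$ if and only if the local flow of $V$ fixes $m$. In that case $V$ also kills the restriction of $m$ to any flow-invariant Borel set. The pullback of $V$ by a diffeomorphism fixing $m$ also kills $m$.

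**(F3)** If $Vm=0$ and $h$ is smooth, then $Vh=0$ holds $m$-almost everywhere on $\{h=0\}$.

To prove (F3), test against $\varepsilon\chi(h/\varepsilon)g$, where $\chi\in C_c^\infty(\mathbb R)$ and $\chi'(0)=1$. Letting $\varepsilon\to0$ gives $\int_{\{h=0\}}g\,Vh\,dm=0$ for every test function $g$.

Call a positive Radon measure $m$ on $M$ **balanced** if $Xm=Ym=0$. By (4), it is then killed by $X_0$ and $X_1$ separately. Consider three conditions on $U$.

- **(H1)** For some $z_0\in M$ and $T>0$, the vectors $Y_t=d\varphi_t(z_0)^{-1}Y(\varphi_tz_0)$, $0\le t\le T$, span $\mathbb R^{2n}$.
- **(H2)** Every $f\in L^1_{loc}(M)$ with $Xf=Yf=0$ is constant.
- **(H3)** Every balanced measure is a constant multiple of Lebesgue measure.

Taking positive and negative parts shows that (H3) implies (H2). Since $\varphi_t$ is symplectic, (H1) is equivalent to the following implication along the trajectory $(q(t),p(t))$ of $z_0$:
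$$
\ddot a=-\nabla^2U(q(t))\,a\ \text{ and }\ p(t)\cdot a(t)=0\ \text{ on }[0,T]\quad\Longrightarrow\quad a\equiv0. \tag{5}
$$

**Theorem 4.** If (H1) and (H2) hold, the thermostat is ergodic. If (H1) and (H3) hold and $U$ is admissible, then (2) and (3) hold.

We will verify (H3) using the following lemma.

**Lemma 5 (dimension count).** Let $R\subsetneq\mathbb R^n$ be a linear subspace. Let $m$ be carried by $\{p\in R\}$ and satisfy $Ym=0$. Suppose that near $z_0$ it is killed by smooth fields with values in $R\times R$ which span $R\times R$ at $z_0$. Then $m$ vanishes near $z_0$.

*Proof.* Let $\pi$ be the orthogonal projection onto $R$. Near $z_0$, the field $Y'=(\pi p)\cdot\nabla_p$ is a smooth combination of the given fields, so $Y'm=0$. The fields $Y$ and $Y'$ agree $m$-almost everywhere, but their divergences are $n$ and $\dim R$. Subtracting the two equations gives $(n-\dim R)\int g\,dm=0$ for all test functions $g$ supported near $z_0$. ∎

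## 3. Proof of Theorem 4

Norms and inner products are those of complex $L^2(\mu)$.

### 3.1 The generator

On test functions the generator is $A-\gamma D^*D$, where $D^*$ is the formal adjoint of $D$ and
$$
\begin{aligned}
&\text{(NHL):}&& A=X-\xi Y+Q^{-1}(|p|^2-n)\partial_\xi,&& D=Q^{-1/2}\partial_\xi,\\
&\text{(SVR):}&& A=X,&& D=\partial_r,\quad r=|p|.
\end{aligned}
$$
In both cases $\operatorname{div}A=AE$, so $A$ is antisymmetric. We call $\xi$, respectively $r$, the *noisy coordinate*. The noise is additive in the coordinates $(q,p,\xi)$, respectively $(q,p/|p|,r)$.

The generator applied to $E$ is bounded above, so $E$ does not explode. For (SVR), while $E$ stays bounded, $r$ is a multiple of an $n$-dimensional Bessel process with an added bounded drift. By Girsanov's theorem it does not reach $0$. Thus both processes are globally defined on $\mathcal X$. The measure $\mu$ is infinitesimally invariant, hence invariant by Echeverría's theorem [7, Theorem 4.9.17].

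Let $L=L_\gamma$ be the generator of the contraction semigroup $P_t$ on $L^2(\mu)$. On their domains, $L$ and $L^*$ act in the sense of distributions as $A-\gamma D^*D$ and $-A-\gamma D^*D$. For $L^*$ this follows from Itô's formula. For $L$, cut off the coefficients outside compact sets, write the classical backward equation, and pass to the limit using non-explosion.

Both $P_t$ and $P_t^*$ preserve $L^\infty$. The bounded elements of $\operatorname{Dom}L$ and $\operatorname{Dom}L^*$ therefore form cores.

**Lemma 6.** If $f\in\operatorname{Dom}L_\gamma$, then $Df\in L^2$ and
$$
\gamma\|Df\|^2=-\operatorname{Re}\langle L_\gamma f,f\rangle. \tag{6}
$$
The same holds for $L_\gamma^*$. If also $u\in\operatorname{Dom}L_1^*$, then
$$
\langle L_\gamma f,u\rangle-\langle f,L_1^*u\rangle=(1-\gamma)\langle Df,Du\rangle. \tag{7}
$$
If $f$ is bounded, and $g$ is real and smooth with $g,Dg$ bounded and $Ag\in L^1(\mu)$, then
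$$
\int (Ag)|f|^2d\mu=-2\operatorname{Re}\langle L_\gamma f,gf\rangle-2\gamma\int g|Df|^2d\mu-2\gamma\operatorname{Re}\langle Df,fDg\rangle. \tag{8}
$$

*Proof.* For smooth $f$ and compactly supported $g$, (8) is integration by parts.

In the coordinates above, the second-order part of $L$ has constant coefficients. Friedrichs' commutator lemma then shows that local mollifications of $f\in\operatorname{Dom}L$ satisfy $f_\varepsilon\to f$ and $Lf_\varepsilon\to Lf$ in $L^2_{loc}$. Apply (8) to $f_\varepsilon-f_{\varepsilon'}$, with $g$ the square of a cutoff. This shows that $Df_\varepsilon$ is Cauchy in $L^2_{loc}$. Hence (8) holds for $f\in\operatorname{Dom}L$ and $g\in C_c^\infty(\mathcal X)$.

There are $\chi_j\in C_c^\infty(\mathcal X;[0,1])$ with $\chi_j\to1$ pointwise and $\|A\chi_j\|+\|D\chi_j\|\to0$. Indeed $AE,DE\in L^2$, so for (NHL) we take $\chi(E/j)$ with a fixed cutoff $\chi$. For (SVR) we also cut out a small neighbourhood of $p=0$, which is possible because points have zero $H^1$-capacity in $\mathbb R^n$ for $n\ge2$.

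Let $f$ be bounded. Taking $g=\chi_j^2$ in (8) bounds $\|\chi_jDf\|$ uniformly, so $Df\in L^2$. Replacing a general $g$ by $\chi_jg$ and letting $j\to\infty$ proves (8). The case $g=1$ is (6), which extends from the core to the whole domain. The same proof applies to $L^*$.

For (7), insert $\chi_j$ in both inner products and integrate by parts, again after mollifying. For bounded $f$ and $u$, the terms containing $A\chi_j$ or $D\chi_j$ tend to zero. The general case follows from the core property and (6). ∎

### 3.2 Minorization

**Lemma 7.** Under (H1) there are nonempty open sets $B,B'\subset\mathcal X$ and $c_0>0$ such that
$$
P_T(x,\cdot)\ge c_0\,\mu(\,\cdot\cap B')\qquad\text{for all }x\in B. \tag{9}
$$

*Proof.* The spanning condition is open in $z_0$. For (SVR), the points whose Hamiltonian trajectory meets $\{p=0\}$ form a null set, because $n+1<2n$. In that case we may therefore assume $p(t)\ne0$ on $[0,T]$.

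Since the noise is additive, $x_T=\Phi(x,W)$, where $\Phi$ is $C^1$ on an open subset of $\mathcal X\times C_0[0,T]$. Let $u$ be a small smooth function with $u(0)=0$. Solve
$$
\dot z=X(z)-u(t)Y(z),\qquad z(0)=z_0,
$$
and for (NHL) put $\xi=u$. This is the thermostat trajectory driven by a smooth path $w_u$, which one reads off from the equation for the noisy coordinate. Denote its initial point by $x_0$.

At $u=0$, the derivative of the endpoint is
$$
\delta z(T)=-d\varphi_T(z_0)\int_0^T\delta u(t)\,Y_t\,dt,
$$
together with $\delta\xi(T)=\delta u(T)$ for (NHL). By (H1) this map is onto. So $\partial_w\Phi(x_0,w_0)$ maps some finite-dimensional space $\mathcal F$ of smooth paths isomorphically onto the tangent space.

The Cameron–Martin projection onto $\mathcal F$ is continuous on $C_0[0,T]$. It splits $W=W'+W''$ into independent parts, with $W'$ a nondegenerate Gaussian in $\mathcal F$. Split $w_0=w'+w''$ in the same way.

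Apply the inverse function theorem with parameters. For $(x,W'')$ near $(x_0,w'')$, the map $W'\mapsto\Phi(x,W'+W'')$ is a diffeomorphism near $w'$, its Jacobian is uniformly bounded, and its image contains a fixed ball $B'$. Since $W''$ is near $w''$ with positive probability, (9) follows. ∎

### 3.3 Ergodicity

**Lemma 8.**

(i) If a positive Radon measure $\hat m$ on $\mathcal X$ satisfies $A\hat m=D\hat m=0$, there is a balanced $m$ with $\hat m=m\otimes d\xi$ for (NHL), or $\hat m=m|_{\mathcal X}$ for (SVR).

(ii) Under (H2), if $Lf=i\theta f$ with $\theta\in\mathbb R$, then $f$ is constant.

*Proof.* (i) For (NHL), $D\hat m=0$ gives $\hat m=m\otimes d\xi$. Then $A\hat m=0$ reads $Xm-\xi Ym=0$, so $Xm=Ym=0$.

For (SVR), $X$ and $Y$ kill $\hat m$ on $\mathcal X$. Scaling gives $\hat m(K\times\{0<|p|<\delta\})=C_K\delta^n$ for compact $K\subset O$. Extend $\hat m$ by zero to $M$. Cutting a test function off at $|p|\sim\delta$ produces an error $O(\delta^{n-1})$, so the extension is balanced.

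(ii) By (6), $Df=0$, and hence $Af=i\theta f$. As in (i), this gives $Yf=0$ and $Xf=i\theta f$. By (4), $[Y,X]f=0$ and then $Xf=0$. For (SVR), these equations extend across $p=0$ as in (i). Now apply (H2). ∎

Assume (H1) and (H2). The eigenspace of $P_T$ for $e^{i\theta T}$ is the closed span of the eigenspaces of $L$ for $i\theta+2\pi ik/T$, $k\in\mathbb Z$ [6, Section IV.3]. So the constants are the only eigenfunctions of $P_T$ with eigenvalue of modulus one.

In particular, the stationary chain with kernel $P_T$ is ergodic. The set of points from which it almost surely visits $B$ infinitely often is therefore absorbing and of full measure. On this set the chain is irreducible by (9). It is aperiodic, since a cycle would give a nonconstant eigenfunction with eigenvalue a root of unity.

An irreducible aperiodic chain with an invariant probability converges to it in total variation from almost every point [17, Theorem 4]. Since $\|P_t(x,\cdot)-\mu\|_{TV}$ is nonincreasing in $t$, the first part of Theorem 4 follows.

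### 3.4 The spectral gap

Now assume (H1), (H3) and admissibility. Put
$$
\Psi_\gamma=\inf\{\|(L_\gamma-i\theta)f\|:\ \theta\in\mathbb R,\ f\in\operatorname{Dom}L_\gamma,\ \mu(f)=0,\ \|f\|=1\}.
$$
Wei's theorem [19, Theorem 1.3] says that a contraction semigroup on a Hilbert space has norm at most $e^{\pi/2-t\Psi}$, where $\Psi$ is this infimum for its generator. We apply it on the mean-zero subspace. To prove (2), it suffices to show that
$$
\Psi_1>0\qquad\text{and}\qquad\Psi_\gamma\ge\frac{\Psi_1}{\gamma+\gamma^{-1}}.
$$

Take $\gamma=1$ and suppose $\Psi_1=0$. Choose bounded mean-zero $f_k\in\operatorname{Dom}L$ and real $\theta_k$ with
$$
\|f_k\|=1,\qquad\varepsilon_k:=\|(L-i\theta_k)f_k\|\to0.
$$
Put $\nu_k=|f_k|^2\mu$. Passing to a subsequence, $\nu_k\to\nu$ vaguely on $\mathcal X$. The number $\theta_k$ drops out of the real parts in (6) and (8), so
$$
\|Df_k\|\to0,\qquad \int Ag\,d\nu_k\to0\quad\text{for every }g\text{ allowed in (8)}. \tag{10}
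$$

**Step 1: $\nu\ne0$.** Under $\mu$, the noisy coordinate is independent of the others. Its density is strongly log-concave, so it satisfies a Poincaré inequality. By (10), $f_k$ differs from its average over that coordinate by $o(1)$ in $L^2$. Hence the law of the noisy coordinate under $\nu_k$ converges in total variation to its law under $\mu$.

For (NHL), taking $g=\arctan\xi$ in (10) also gives
$$
\limsup_k\int\frac{|p|^2}{1+\xi^2}\,d\nu_k\le n.
$$
Let $y=(p,\xi)$ for (NHL) and $y=p$ for (SVR). We have shown that the laws of $y$ under $\nu_k$ are tight in $\mathbb R^{n+1}$, respectively in $\mathbb R^n\setminus\{0\}$.

Suppose $\nu=0$. Then $\nu_k(U\le c)\to0$ for every $c$. Put $G=\nabla U/(1+|\nabla U|^2)$. By admissibility, $G$ and $\nabla G$ are bounded and tend to $0$ as $U\to\infty$, while $G\cdot\nabla U\to1$.

Let $\zeta$ be a compactly supported smooth function equal to $1$ near the unit ball, and take $g=\zeta(y/\ell)\,p\cdot G(q)$. Then
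$$
-Ag=\nabla U\cdot\nabla_pg+O_\ell(|G|+|\nabla G|).
$$
The first term equals $G\cdot\nabla U$ on $\{|y|\le\ell\}$. It is bounded everywhere by a constant $C$ independent of $\ell$. So (10) gives
$$
0\ge1-(1+C)\sup_k\nu_k(|y|>\ell),
$$
which is false for large $\ell$.

**Step 2: $\nu=c_1\mu$ with $c_1>0$.** Let $\hat m=e^E\nu$. Since $D|f_k|^2\to0$ in $L^1(\mu)$, we have $D\hat m=0$. Since $\operatorname{div}A=AE$, (10) gives
$$
\int\operatorname{div}(gA)\,d\hat m=\int A(ge^E)\,d\nu=0\qquad(g\in C_c^\infty(\mathcal X)).
$$
The claim follows from Lemma 8(i), (H3) and Step 1.

**Step 3: a contradiction.** For the stationary process,
$$
\mathbb E\big|f_k(x_T)-e^{i\theta_kT}f_k(x_0)\big|^2
=2\operatorname{Re}\langle f_k-e^{-i\theta_kT}P_Tf_k,f_k\rangle\le2T\varepsilon_k.
$$
By (9),
$$
\int_B\int_{B'}|f_k(x')-e^{i\theta_kT}f_k(x)|^2\,\mu(dx')\,\mu(dx)\to0.
$$
Hence there are constants $b_k$ with $f_k-b_k\to0$ in $L^2(B,\mu)$. Since $B$ is open, Step 2 gives $\liminf\nu_k(B)\ge c_1\mu(B)>0$.

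A subsequence of $(f_k)$ therefore converges weakly to a mean-zero function $f$ which is a nonzero constant on $B$. Choose $g\in C_c^\infty$ with $\langle f,g\rangle\ne0$. The numbers $\langle Lf_k,g\rangle=\langle f_k,L^*g\rangle$ are bounded, so $(\theta_k)$ is bounded, and we may assume $\theta_k\to\theta$.

The graph of $L$ is weakly closed, so $Lf=i\theta f$. By Lemma 8(ii), $f$ is constant, and hence zero. This contradiction proves $\Psi_1>0$.

**Step 4: dependence on $\gamma$.** Let $f\in\operatorname{Dom}L_\gamma$ have mean zero and norm one. Put $h=(L_\gamma-i\theta)f$ and $s=\|h\|/\Psi_1$.

The semigroup for $\gamma=1$ decays exponentially, so $L_1-i\theta$ is invertible on the mean-zero subspace. Its inverse has norm at most $1/\Psi_1$. Solve $(L_1-i\theta)^*u=f$. Using (6), we obtain
$$
\|u\|\le1/\Psi_1,\qquad\|Du\|^2\le1/\Psi_1,\qquad\|Df\|^2\le\|h\|/\gamma.
$$
By (7),
$$
1=\langle h,u\rangle+(\gamma-1)\langle Df,Du\rangle
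\le s+|\gamma-1|\sqrt{s/\gamma}\le s+\frac12+\frac{(\gamma-1)^2s}{2\gamma}.
$$
Thus $s(\gamma+\gamma^{-1})\ge1$, which completes the proof of (2).

### 3.5 Total variation

Fix $\gamma$. Choose $t_0\ge T$ so that $P=P_{t_0}$ has norm less than one on the mean-zero subspace. By (9),
$$
P=K+c_2\,1_B\otimes\sigma,
$$
where $K$ is a positive kernel, $0<c_2\le1$, and $\sigma$ is a probability measure with bounded density relative to $\mu$.

We claim that $\|K\|<1$. Otherwise there are $f_k\ge0$ of norm one with $\|Kf_k\|\to1$. Since
$$
1\ge\|Pf_k\|^2\ge\|Kf_k\|^2+c_2^2\,\mu(B)\,\sigma(f_k)^2,
$$
we get $\sigma(f_k)\to0$ and $\|Pf_k\|\to1$. The second limit forces $f_k\to1$ in $L^2$, which contradicts the first.

The identity $P^k=K^k+\sum_{j<k}K^j(c_21_B\otimes\sigma)P^{k-1-j}$ gives
$$
d_k(x):=\|P^k(x,\cdot)-\mu\|_{TV}\le K^k1(x)+\sum_{j<k}K^j1(x)\,\|\sigma P^{k-1-j}-\mu\|_{TV}.
$$
The last factors decay geometrically by (2). Hence $\|d_k\|=O(\rho^k)$ for some $\rho<1$. The function $\sum_k\rho^{-k/2}d_k$ therefore lies in $L^2(\mu)$, and (3) follows by monotonicity in $t$. Theorem 4 is proved. ∎

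## 4. Periodic potentials

Call a subspace of $\mathbb R^n$ *rational* if it is spanned by vectors of the period lattice. There are countably many such subspaces. Let $R(p)$ be the smallest one containing $p$.

By Kronecker's theorem, every point of the subtorus $q+R(p)$ is a limit point of $q+tp$ as $t\to+\infty$. For almost every $p$, we have $R(p)=\mathbb R^n$. The assumption on $\Sigma$ implies that almost every line in any given direction misses $\Sigma$.

**Lemma 9.** Let $V\in C^1(O)$ and $(a,b)\ne(0,0)$. Suppose $\nabla V(q+tp)\cdot(a+tb)=0$ whenever $t\ge0$ and $q+tp\in O$. Then some $v\ne0$ satisfies $v\cdot\nabla V=0$ on $(q+R(p))\cap O$. One can take $v=b$ if $b\ne0$, and $v=a$ otherwise.

*Proof.* Approach a given point of $(q+R(p))\cap O$ along times $t\to\infty$, after dividing by $t$ if $b\ne0$. ∎

### 4.1 Proof of Theorem 1(a)

If $v\cdot\nabla U\equiv0$ with $v\ne0$, then $v\cdot p$ solves a homogeneous linear equation. Its sign is conserved, so the thermostat is not ergodic. Assume now that there is no such $v$.

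*Condition (H2).* Let $Xf=Yf=0$. We may take $f$ real and, after composing with $\arctan$, bounded. By (4), $X_0f=0$, so for each $t$ we have $f(q+tp,p)=f(q,p)$ almost everywhere.

The Fourier coefficients of $f$ in $q$ therefore satisfy $(e^{itk\cdot p}-1)\hat f_k(p)=0$. Thus $f$ depends only on $p$. Now $X_1f=0$ gives $\nabla U(q)\cdot\nabla_pf=0$ for every $q\in O$. The vectors $\nabla U(q)$ span $\mathbb R^n$, so $f$ is constant.

*Condition (H1).* Choose a line $q+tp$ which misses $\Sigma$ and has $R(p)=\mathbb R^n$. Let $\mathcal N_T$ be the space of pairs $(a,b)$ for which $\nabla U(q+tp)\cdot(a+tb)$ is constant on $[0,T]$.

Suppose $(a,b)$ lies in every $\mathcal N_T$. Dividing by $t$ and letting $t\to\infty$ gives $b\cdot\nabla U\equiv0$, so $b=0$. Then $a\cdot\nabla U$ is constant on $O$. It vanishes at a minimum of $U$, so $a=0$. The spaces $\mathcal N_T$ decrease, so $\mathcal N_T=0$ for some $T$.

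After rescaling time, the Hamiltonian trajectory from $(q,\varepsilon^{-1/2}p)$ solves $\ddot q_\varepsilon=-\varepsilon\nabla U(q_\varepsilon)$ with initial data $(q,p)$. If (H1) fails, then by (5) there are solutions of
$$
\ddot a_\varepsilon=-\varepsilon\nabla^2U(q_\varepsilon)a_\varepsilon,\qquad
\dot q_\varepsilon\cdot a_\varepsilon=0\quad\text{on }[0,T],
$$
with $|(a_\varepsilon(0),\dot a_\varepsilon(0))|=1$.

Differentiating the constraint gives $\dot q_\varepsilon\cdot\dot a_\varepsilon=\varepsilon\nabla U(q_\varepsilon)\cdot a_\varepsilon$. The sum of these two quantities is the first variation of the energy, which is constant in time. Hence $\nabla U(q_\varepsilon)\cdot a_\varepsilon$ is constant on $[0,T]$. Letting $\varepsilon\to0$ along a subsequence produces a nonzero element of $\mathcal N_T$, a contradiction.

Theorem 4 now gives ergodicity. ∎

### 4.2 Rigidity on the torus

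Let $I(q,p)$ be the component of $0$ in $\{t:q+tp\in O\}$.

**Proposition 10.** Let $U$ be periodic. Suppose that for all $q\in O$, $p\ne0$ and $a,b\in R(p)$,
$$
\nabla U(q+tp)\cdot(a+tb)=0\ \text{ on }I(q,p)\quad\Longrightarrow\quad a=b=0. \tag{11}
$$
Then (H1) and (H3) hold.

*Proof.* Condition (11) excludes continuous translation symmetries, so (H1) and (H2) hold by Section 4.1.

Let $m$ be balanced. For a rational subspace $R$, let $\pi$ be the orthogonal projection onto $R$, and let $m_R$ be the restriction of $m$ to $\{p\in R\}$. By (F2), $X_0$ and $Y$ kill $m_R$.

Apply (F3) to $X_1$ and the functions $v\cdot p$ with $v\perp R$. It shows that $\nabla U(q)\in R$ holds $m_R$-almost everywhere. So $m_R$ is also the restriction of $m$ to $\{p\in R,\ \nabla U(q)\in R\}$. This set is invariant under the flow of $X_1$, and hence $X_1m_R=0$.

The field $-(\pi\nabla U)\cdot\nabla_p$ agrees with $X_1$ almost everywhere for $m_R$, and both fields are divergence free. So it too kills $m_R$. Pulling it back by the flow of $X_0$ shows that, for $t\in I(q,p)$, the field
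$$
V_t=\big(t\,\pi\nabla U(q+tp),\ -\pi\nabla U(q+tp)\big)
$$
kills $m_R$ near $(q,p)$. These fields take values in $R\times R$. By (11), they span $R\times R$ at every point with $R(p)=R$. For $R=\{0\}$ this is trivially true.

If $R\ne\mathbb R^n$, Lemma 5 gives $m\{R(p)=R\}=0$. Thus $m$ is carried by the points with $R(p)=\mathbb R^n$. Near each of these it is a multiple of Lebesgue measure, by (F1). So $m$ is absolutely continuous, and its density is constant by (H2). ∎

**Proof of Theorem 2(b).** Here $I(q,p)=\mathbb R$. If (11) failed, Lemma 9 would give a nonzero $v\in R(p)$ with $U$ constant on $q+\mathbb Rv$. So (11) holds. Admissibility is vacuous, and Theorem 4 applies. ∎

### 4.3 The Lennard-Jones fluid: proof of Theorem 2(c)

The collision set has codimension $d\ge2$. Let $r$ be the smallest distance between two particles. Then $U\to\infty$ exactly when $r\to0$, so the standing assumptions hold. We verify admissibility and (11).

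*Admissibility.* We have $|\nabla^2U|=O(r^{-14})$. Consider any sequence of configurations with $r\to0$. After passing to a subsequence, a fixed particle $i_0$ belongs to a closest pair, the particles of a fixed set $\mathcal C$ lie within $O(r)$ of it, and all others lie at distance $\gg r$.

Take the displacement $v_i=x_i-x_{i_0}$ for $i\in\mathcal C$, using nearest images, and $v_i=0$ otherwise. Then $|v|=O(r)$ and
$$
dU(v)=-12\sum_{i<j,\ i,j\in\mathcal C}\alpha_{ij}|x_i-x_j|^{-12}+o(r^{-12}).
$$
Hence $|\nabla U|\ge c\,r^{-13}$ along the subsequence. This proves admissibility.

*Condition (11).* A line may run into a collision, so Lemma 9 does not apply directly. We use analytic continuation in $t$.

Represent $q$ by positions $x_i$, and $p,a,b$ by particle displacements $p_i,a_i,b_i\in\mathbb R^d$, defined up to a common translation. Index the terms of (1) by $e=(i,j,k)$. Write $x_e=x_i-x_j+k$, $p_e=p_i-p_j$, and similarly $a_e$ and $b_e$. Put $\alpha_e=\alpha_{ij}$ and define the real polynomials
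$$
\rho_e(t)=(x_e+tp_e)\cdot(x_e+tp_e),\qquad
\delta_e(t)=2(x_e+tp_e)\cdot(a_e+tb_e).
$$

The subspace $\{v:v_i=v_j\}$ is rational. So if $p_e=0$, then $a,b\in R(p)$ forces $\delta_e=0$, and this term can be discarded. For the other terms,
$$
\rho_e=|p_e|^2s_{\tau_e},\qquad s_\tau(t)=(t-\tau)(t-\bar\tau),\qquad \operatorname{Im}\tau_e\ge0.
$$
Since $|\tau_e|=|x_e|/|p_e|$, each disc contains $\tau_e$ for only finitely many $e$.

Let $U_{12}$ be the $r^{-12}$ part of $U$. Grouping terms with the same root gives
$$
\nabla U_{12}(q+tp)\cdot(a+tb)=-6\sum_\tau\frac{N_\tau(t)}{s_\tau(t)^7},\qquad
N_\tau=\sum_{e:\,\tau_e=\tau}\alpha_e|p_e|^{-14}\delta_e. \tag{12}
$$

Suppose that $F(t)=\nabla U(q+tp)\cdot(a+tb)$ vanishes near $t=0$. For bounded complex $t$, we have $\rho_e(t)=|k|^2+O(|k|)$. The tails of the lattice sums therefore converge normally, and $F$ continues analytically, as zero, along every path that avoids the roots.

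Each $N_\tau$ is a real polynomial of degree at most two. If it is nonzero, it vanishes at $\tau$ to order at most one when $\tau$ is nonreal, and at most two when $\tau$ is real. In either case
$$
|N_\tau/s_\tau^7|\ge c|s_\tau|^{-6}\quad\text{near }\tau.
$$
All other contributions to $F$ are $O(|s_\tau|^{-4})$ there. Indeed, the $r^{-6}$ terms have this order, and $\operatorname{erfc}(\sqrt\rho/r_0)/\sqrt\rho$ is $\rho^{-1/2}$ plus an entire function of $\rho$. Hence every $N_\tau$ is zero.

It follows that (12) vanishes for all real $t$ with $q+tp\in O$, including times beyond collisions. If $(a,b)\ne0$, Lemma 9 gives a nonzero $v\in R(p)$ with $v\cdot\nabla U_{12}(q+tv)=0$ near $t=0$.

Now use (12) with $(p,a,b)$ replaced by $(v,v,0)$. Some $v_e$ is nonzero, so there is at least one root $\tau$. This time $\delta_e=\rho_e'$, and
$$
N_\tau=\Big(\sum_{e:\,\tau_e=\tau}\alpha_e|v_e|^{-12}\Big)s_\tau'\ne0,
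$$
because every $\alpha_e$ is positive. The meromorphic function (12) then has a pole at $\tau$, although it vanishes near $0$. This contradiction proves (11).

Proposition 10 and Theorem 4 complete the proof. ∎

## 5. Potentials with distinct frequencies

For a function $u(q)$, write $Z_u=\nabla u\cdot\nabla_p$. Thus $X_1=-Z_U$. Direct computation gives
$$
[Z_u,[Z_w,X_0]]=-Z_{\nabla u\cdot\nabla w}. \tag{13}
$$
At a critical point, we use orthonormal coordinates centred there in which $\nabla^2U(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$.

### 5.1 Condition (H1) and Theorem 1(b)

Suppose that $\lambda_j=\omega_j^2$ with the $\omega_j$ positive and distinct. The rescaled flows $\varepsilon^{-1}\varphi_t(\varepsilon z)$ converge locally in $C^1$ to the linearized flow, and $Y$ is unchanged by this rescaling. Since spanning is an open condition, it suffices to check (5) for the linearized flow.

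Take $p_j(t)=\cos\omega_jt$ and write $a_j(t)=\operatorname{Re}(c_je^{i\omega_jt})$. The coefficient of $e^{2i\omega_jt}$ in $p(t)\cdot a(t)$ is $c_j/4$. So $p\cdot a\equiv0$ forces $a=0$, and (H1) holds. This argument does not use analyticity.

Now let $U$ be analytic, and put $u_1=U-U(0)$ and $u_{k+1}=\nabla U\cdot\nabla u_k$. Then
$$
u_k=2^{k-2}\sum_j\lambda_j^kq_j^2+O(|q|^3).
$$
By the Vandermonde formula, the leading term of $\det(\nabla u_1,\dots,\nabla u_n)$ is a nonzero multiple of $q_1\cdots q_n$. By analyticity, these gradients span $\mathbb R^n$ on an open subset of $O$ of full measure.

If $Xf=Yf=0$, then $Z_{u_k}f=0$ for all $k$, by (4) and (13). So $f$ is almost everywhere a function of $q$ alone. The equation $X_0f=0$ then makes it constant. This proves (H2), and Theorem 1(b) follows. ∎

### 5.2 Proof of Theorem 2(a)

Section 5.1, applied at a global minimum, gives (H1). It remains to prove (H3).

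Let $m$ be balanced, and let $\Gamma$ be the group generated by the flows of $X$ and $Y$. Every element of $\Gamma$ fixes $m$ and has constant Jacobian determinant. Choose a critical point and centre coordinates at the corresponding rest point $0\in M$. Every element of $\Gamma$ maps $0$ to $0$.

**Step 1: $\Gamma$ contains a contraction, even at a saddle.** The derivatives $d\psi(0)$, $\psi\in\Gamma$, form the connected Lie group $\Gamma_0$ whose Lie algebra $\mathfrak g$ is generated by the linearizations of $X$ and $Y$.

By (4) and (13), $\mathfrak g$ contains $X_0$ and $\sum_j\lambda_j^kq_j\partial_{p_j}$ for every $k\ge1$. Since the $\lambda_j$ are distinct and nonzero, it contains each $q_j\partial_{p_j}$. Bracketing twice with $X_0$ shows that it contains
$$
q_j\partial_{p_j},\qquad q_j\partial_{q_j}-p_j\partial_{p_j},\qquad p_j\partial_{q_j}\qquad(1\le j\le n). \tag{14}
$$
Adding $2Y$ to the sum of the middle fields gives the Euler field of $\mathbb R^{2n}$. Hence some $g\in\Gamma$ has $dg(0)=\frac12\mathrm{Id}$. Its Jacobian determinant is $4^{-n}$ everywhere.

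**Step 2: linearization.** On a small ball, $|g^k(z)|\le(2/3)^k|z|$. The derivative of $h_k=2^kg^k$ is a product of the matrices
$$
2\,dg(g^jz)=\mathrm{Id}+O((2/3)^j),\qquad 0\le j<k.
$$
So $h_k$ converges in $C^1$ to a map $h$ satisfying
$$
h(0)=0,\qquad dh(0)=\mathrm{Id},\qquad\det dh=1,\qquad h\circ g=h/2.
$$
Shrink the ball so that $h$ is a diffeomorphism on it. The push-forward $\tilde m=h_*m$ satisfies $\tilde m(S/2)=4^{-n}\tilde m(S)$ near $0$. This rule extends $\tilde m$ to a Radon measure on $\mathbb R^{2n}$.

Let $\psi\in\Gamma$ have Jacobian determinant $J$, and put $\tilde\psi=h\psi h^{-1}$. Then $\tilde m(\tilde\psi S)=J\tilde m(S)$ near $0$. By self-similarity, the maps $z\mapsto2^k\tilde\psi(2^{-k}z)$ have the same property on balls whose radii tend to infinity.

These maps converge locally uniformly to $d\psi(0)$, and their inverses converge likewise. Since $\det d\psi(0)=J$, the linear map $d\psi(0)$ fixes $\tilde m$. Thus $\Gamma_0$ fixes $\tilde m$, and so $Y$ and all the fields (14) kill $\tilde m$.

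**Step 3: the linear problem.** For $I\subset\{1,\dots,n\}$, let $R=\operatorname{span}\{e_j:j\in I\}$. Let $S_I$ be the set where $(q_j,p_j)\ne0$ exactly for $j\in I$.

The subspace $R\times R$ is $\Gamma_0$-invariant. So the restriction of $\tilde m$ to it is killed by $Y$ and by the fields (14) with $j\in I$. These fields take values in $R\times R$ and span it at every point of $S_I$.

Lemma 5 gives $\tilde m(S_I)=0$ unless $I=\{1,\dots,n\}$. On the remaining connected open set $(\mathbb R^2\setminus\{0\})^n$, (F1) shows that $\tilde m$ is a multiple of Lebesgue measure. Since $\det dh=1$, the measure $m$ is a multiple of Lebesgue measure in a full neighbourhood of $0$.

**Step 4: globalization.** Along the flow of $X-Y$, we have $\dot H=-|p|^2$. Forward orbits are therefore precompact, and by LaSalle's principle each one approaches the set of rest points. So every point of $M$ is carried in finite time into one of the neighbourhoods found in Step 3.

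This flow fixes $m$. Hence $m$ is a constant multiple of Lebesgue measure near every point. Since $M$ is connected, the constant is the same everywhere. This proves (H3), and Theorem 4 completes the proof. ∎

## 6. Genericity and sharpness

**Genericity of Theorem 2(a).** Let $U$ be admissible. Let $\mathcal V$ be a finite-dimensional space of smooth functions that are bounded together with their first two derivatives. Suppose that at each $q\in O$, every pair consisting of a vector and a diagonal matrix equals $(\nabla V(q),\nabla^2V(q))$ for some $V\in\mathcal V$. Then $U+V$ satisfies the hypothesis of Theorem 2(a) for almost every $V\in\mathcal V$.

Indeed, $U+V$ is admissible. The set $\{(q,V):\nabla(U+V)(q)=0\}$ is a manifold of dimension $\dim\mathcal V$, fibred over $O$ by affine spaces. On each fibre, the product of the determinant and the discriminant of $\nabla^2(U+V)(q)$ is a nonzero polynomial. Its zero set is therefore null in this manifold, and so is the projection of that zero set to $\mathcal V$.

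For particles in $\mathbb R^d$ with collisions excluded, Hermite interpolation shows that one can take
$$
V=\sum_i e^{-|x_i|^2}P(x_i),
$$
where $P$ ranges over the polynomials of a sufficiently large fixed degree. The confined Lennard-Jones systems of [9, 10] are thus covered after a generic, arbitrarily small change of the trap.

**Proof of Proposition 3.** Let $v$ be the unit direction of the line. Choose a nonzero smooth $\chi(q)$, compactly supported in the given neighbourhood, with $v\cdot\nabla\chi=0$. A suitable function of the distance to the closure of the line will do. Put
$$
f_\varepsilon=\chi(q)\,\psi_\varepsilon(p/|p|),
$$
where $\psi_\varepsilon$ is smooth, nonzero and supported within distance $\varepsilon$ of $v$.

There is no force in the neighbourhood, so a moving trajectory cannot reach $p=0$ there. Itô's formula therefore applies and gives $Lf_\varepsilon=\psi_\varepsilon\,p\cdot\nabla\chi$. Consequently
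$$
\|P_tf_\varepsilon-f_\varepsilon\|\le t\|Lf_\varepsilon\|\le Ct\varepsilon\|f_\varepsilon\|.
$$
The measure of the support of $f_\varepsilon$ tends to zero, so $\mu(f_\varepsilon)=o(\|f_\varepsilon\|)$. Letting $\varepsilon\to0$ proves the claim. ∎

**Weak coupling.** For (SVR), let $f$ be a nonconstant, smooth, compactly supported function of $H$. Then $L_\gamma f=-\gamma D^*Df$, so $\|P_tf-f\|\le C\gamma t$. The order $\gamma$ of the rate in (2) is therefore optimal for (SVR) as $\gamma\to0$.
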